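\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ainf}{\mathbf{A}_\infty}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}
\title{A short proof of the gradient estimates for strongly singular
quasilinear equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Nguyen and Phuc on equations modeled on
$-\Delta_p u=\mu$ and $-\Delta_p u=|\nabla u|^q+\mu$ in Reifenberg flat domains,
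in the strongly singular case $1<p\le\frac{3n-2}{2n-1}$. The comparison estimate
behind these theorems is derived from one test function, the
Sobolev--Poincar\'e inequality on small balls, and an absorption. The argument
covers all $1<p\le 2-\frac1n$. It gives the weighted gradient bound for every
renormalized solution, every $\Ainf$ weight and every positive exponent, and it
solves the Riccati type equation for every $q>p-1$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper revisits the work \cite{NP22} of Nguyen and Phuc on gradient bounds for
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
-\dv(A(x,\nabla u))&=&\mu&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
and on the solvability of the Riccati type problem
\begin{equation}\label{ric}
\left\{\begin{array}{rcll}
-\dv(A(x,\nabla u))&=&|\nabla u|^q+\mu&\text{in }\Om,\\
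u&=&0&\text{on }\partial\Om.
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\RR^n$, $n\ge2$, is a bounded open set of diameter $d$, and
$\mu$ is a finite signed measure in $\Om$. The range $2-\frac1n<p\le n$ was treated
in \cite{Ph14}, the range $\frac{3n-2}{2n-1}<p\le2-\frac1n$ in \cite{NP19}, and the
strongly singular range $1<p\le\frac{3n-2}{2n-1}$ in \cite{NP22} and then, in a
sharper form, in \cite{NP23}. We give one short argument for the last two ranges,
and so assume that
\[
1<p\le 2-\tfrac1n .
\]

The field $A:\RR^n\times\RR^n\to\RR^n$ is measurable in $x$, continuous in $\xi$, and
of class $C^1$ in $\xi\ne0$. For some $\Lambda>0$, a.e.\ $x$, all $\xi\neq0$ and all
$\zeta$, it satisfies
\begin{gather*}
|A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad |\nabla_\xi A(x,\xi)|\le\Lambda|\xi|^{p-2},\\
\langle\nabla_\xi A(x,\xi)\zeta,\zeta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\zeta|^2 .
\end{gather*}
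Integration along a segment gives
\begin{equation}\label{mono}
\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle\ge
\Lambda^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .
\end{equation}
The regularity of $A$ in $x$ and that of $\partial\Om$ are measured as in \cite{NP22}.

\begin{definition}
The field $A$ is $(\delta,R_0)$-BMO if $[A]_{R_0}\le\delta$, where
\[
[A]_{R_0}=\sup_B\fint_B\sup_{\xi\ne0}
\frac{|A(x,\xi)-\fint_BA(y,\xi)\,dy|}{|\xi|^{p-1}}\,dx
\]
and $B$ runs over the balls of radius at most $R_0$.
\end{definition}

\begin{definition}
The set $\Om$ is $(\delta,R_0)$-Reifenberg flat if to each $x\in\partial\Om$ and
$r\in(0,R_0]$ there corresponds a unit vector $e$ such that a point $y\in B_r(x)$
lies in $\Om$ when $\langle y-x,e\rangle>\delta r$, and outside $\Om$ when
$\langle y-x,e\rangle\le-\delta r$.
\end{definition}

We always take $\delta\le1/4$. Then, for $r\le R_0$ and with $c=c(n)>0$,
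\begin{equation}\label{dens}
|B_r(x)\cap\Om|\ge c\,r^n\ \text{ if }x\in\Om,\qquad
|B_r(x)\setminus\Om|\ge c\,r^n\ \text{ if }x\notin\Om .
\end{equation}

Let $\mathfrak M_b(\Om)$ be the space of finite signed measures in $\Om$, and let
$\mathfrak M_0(\Om)$ consist of those that vanish on sets of zero $p$-capacity. Each
$\mu\in\mathfrak M_b(\Om)$ splits as $\mu_0+\mu_s$, with $\mu_0\in\mathfrak M_0(\Om)$
and $\mu_s$ carried by a set of zero $p$-capacity. Put
$T_k(s)=\max\{-k,\min\{s,k\}\}$. If $u$ is finite a.e.\ and $T_k(u)\in W^{1,p}_0(\Om)$
for all $k>0$, its gradient is defined by $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$.
Measures, functions and gradients on $\Om$ are extended by zero to $\RR^n$, and
Sobolev functions are taken quasicontinuous.

\begin{definition}[\cite{DMOP}]\label{ren}
Such a function $u$ is a renormalized solution of \eqref{eq} if
$|\nabla u|^{p-1}\in L^r(\Om)$ for all $r<\frac n{n-1}$ and the following holds. There
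are nonnegative measures $\lambda_k^\pm\in\mathfrak M_0(\Om)$, carried by
$\{u=\pm k\}$ and converging narrowly (that is, against bounded continuous functions
on $\Om$) to $\mu_s^\pm$, such that $u_k=T_k(u)$ and
$\mu_k=\chi_{\{|u|<k\}}\mu_0+\lambda_k^+-\lambda_k^-$ satisfy
\begin{equation}\label{weak}
\int_\Om\langle A(x,\nabla u_k),\nabla\varphi\rangle\,dx=\int_\Om\varphi\,d\mu_k
\qquad\text{for all }\varphi\in W^{1,p}_0(\Om)\cap L^\infty(\Om).
\end{equation}
\end{definition}

A renormalized solution exists for each $\mu\in\mathfrak M_b(\Om)$, and the
$W^{1,p}_0$ solution with a bounded datum is a renormalized solution \cite{DMOP}.

We use the maximal functions
\[
\M(f)(x)=\sup_{\rho>0}\fint_{B_\rho(x)}|f|\,dy,\qquad
\M_1(\mu)(x)=\sup_{\rho>0}\frac{|\mu|(B_\rho(x))}{\rho^{n-1}} .
\]
In Definition \ref{ren} we have $|\mu_k|\le|\mu_0|+\lambda_k^++\lambda_k^-$, and the
right-hand side tends narrowly to $|\mu|$. Hence, as $k\to\infty$,
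\begin{equation}\label{lim}
|\nabla u_k|\uparrow|\nabla u|\ \text{ a.e.},\qquad
\limsup_{k\to\infty}|\mu_k|(B_\rho(x))\le|\mu|(\overline{B_\rho(x)})
\le\rho^{n-1}\M_1(\mu)(x).
\end{equation}

A weight $w$ belongs to $\Ainf$, with constants $[w]_{\Ainf}=(C_w,\nu)$, if
$w(S)\le C_w(|S|/|B|)^\nu w(B)$ for all balls $B$ and measurable sets $S\subset B$. In
that case also $w(B)\le C(n,c,[w]_{\Ainf})\,w(S)$ whenever $|S|\ge c|B|$. Every
Muckenhoupt class $\mathbf A_r$, $r\ge1$, lies in $\Ainf$, with control of the
constants; see \cite[Chapter 9]{Gra}.

The first theorem is a good-$\lambda$ inequality.

\begin{theorem}\label{thm1}
Let $0<\gamma<\frac{n(p-1)}{n-1}$. There is $\Lambda_0=\Lambda_0(n,p,\Lambda,\gamma)>1$
with the following property. Given $w\in\Ainf$ and $\varepsilon>0$, there are
$\delta_1,\delta_2\in(0,1)$, depending only on
$n,p,\Lambda,\gamma,\varepsilon,[w]_{\Ainf}$ and, in the case of $\delta_2$, on $d/R_0$,
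such that if $\Om$ is $(\delta_1,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta_1$, then
\begin{multline*}
w\big(\{\M(|\nabla u|^\gamma)^{1/\gamma}>\Lambda_0\lambda,\
\M_1(\mu)^{\frac1{p-1}}\le\delta_2\lambda\}\cap\Om\big)\\
\le\varepsilon\,w\big(\{\M(|\nabla u|^\gamma)^{1/\gamma}>\lambda\}\cap\Om\big)
\end{multline*}
for every renormalized solution $u$ of \eqref{eq} and every $\lambda>0$.
\end{theorem}

This contains \cite[Theorem 1.4]{NP22}, which assumes $|\nabla u|\in L^{2-p}(\Om)$ and
intersects the set on the left with a sublevel set of $\M(|\nabla u|^{2-p})$.
Integration in $\lambda$ gives the gradient bound.

\begin{theorem}\label{thm2}
Let $0<q<\infty$ and $w\in\Ainf$. There is
$\delta=\delta(n,p,\Lambda,q,[w]_{\Ainf})\in(0,1)$ such that if $\Om$ is
$(\delta,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta$, then every renormalized
solution $u$ of \eqref{eq} satisfies
\[
\int_\Om|\nabla u|^q\,w\,dx\le C\int_\Om\M_1(\mu)^{\frac q{p-1}}\,w\,dx,
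\]
where $C=C(n,p,\Lambda,q,[w]_{\Ainf},d/R_0)$.
\end{theorem}

\begin{remark}
Since renormalized solutions exist, Theorem \ref{thm2} contains
\cite[Theorem 1.5]{NP22}, where $q>2-p$, $w\in\mathbf A_{q/(2-p)}$, and the bound is
asserted for one solution. The stronger form above is not new: it is
\cite[Theorem 1.9]{NP23} for $p<3/2$, and it is in \cite{NP19} for
$p>\frac{3n-2}{2n-1}$. What is new is the proof.
\end{remark}

For problem \eqref{ric} we need, for $s>1$ and compact $K\subset\RR^n$, the capacity
\[
\Cp_{1,s}(K)=\inf\big\{\|\varphi\|^s_{W^{1,s}(\RR^n)}:
\varphi\in C_c^\infty(\RR^n),\ \varphi\ge\chi_K\big\}.
\]

\begin{theorem}\label{thm3}
Let $q>p-1$ and $s=\frac q{q-p+1}$. There are $\delta=\delta(n,p,\Lambda,q)\in(0,1)$ and
$c_0=c_0(n,p,\Lambda,q,d,R_0)>0$ with the following property. If $\Om$ is
$(\delta,R_0)$-Reifenberg flat, $[A]_{R_0}\le\delta$, and $\mu\in\mathfrak M_b(\Om)$
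satisfies
\begin{equation}\label{cap}
|\mu|(K)\le c_0\Cp_{1,s}(K)\qquad\text{for all compact }K\subset\Om,
\end{equation}
then \eqref{ric} has a renormalized solution $u$ such that
\[
\int_K|\nabla u|^q\,dx\le C\Cp_{1,s}(K)\qquad\text{for all compact }K\subset\Om,
\]
where $C=C(n,p,\Lambda,q,d,R_0)$. If $q\ge1$, then $u\in W^{1,q}_0(\Om)$.
\end{theorem}

For $q\ge1$ this is \cite[Theorem 1.8]{NP22} in the strongly singular range. Exponents
$q<1$ are treated in \cite[Theorem 1.10]{NP23} under Dini conditions on $A$ and
$\partial\Om$. The capacitary approach to \eqref{ric} goes back to \cite{HMV}.

The main difficulty in these theorems is to compare $u$ with the solution $h$ of the
homogeneous equation in a ball. For larger $p$ this was done in \cite{Mi07,DM,NP19}.
In the strongly singular range, the estimate of \cite{NP22} involves the average of
$|\nabla u|^{2-p}$, which is infinite for the fundamental solution. The closest work to
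ours is \cite{NP23}, whose comparison estimate is also an ingredient of the recent
paper \cite{DKM}. There the average is replaced by a mixed norm, which is then lowered
by means of a mixed norm Sobolev embedding and reverse H\"older inequalities for $u$,
$\nabla u$ and $\nabla h$.

Those proofs use the zero boundary values of $u-h$, and so work on the whole ball, where
$\nabla h$ is no better than $\nabla u$. We observe instead that the energy estimate for
$u-h$ holds for truncations around \emph{every} level. It can therefore be combined with
the Sobolev--Poincar\'e inequality on any smaller ball. On such a ball we charge the
error caused by $p<2$ to $\nabla h$, whose $L^p$ average is controlled by its $L^\gamma$
average, and this error is then absorbed. The resulting estimate, Lemma \ref{comp},
holds only on an inner ball, but that is all the theorems require.

The individual devices are known. The level set computation in Lemma \ref{trunc} is that
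of \cite{BBG}, and centering it at a median is customary for Neumann problems (see
\cite{BGM}). Absorption over a family of balls is in the spirit of \cite{Si}. The
good-$\lambda$ method for measure data comes from \cite{Mi10,Ph14}. Pointwise
inequalities between potentials were used for \eqref{ric} in \cite{HMV}, and together
with weighted bounds in \cite{NP20}. Apart from textbook material, we quote only the
regularity of the \emph{homogeneous} equation, the existence and stability of
renormalized solutions, and a theorem of linear potential theory. No result of
\cite{NP19,NP22,NP23} is used.

Section \ref{sec2} contains the comparison estimate and its local consequence. Sections
\ref{sec3}, \ref{sec4} and \ref{sec5} prove the three theorems in order.

\section{Comparison estimates}\label{sec2}

In this section and the next, $\gamma\in(0,\frac{n(p-1)}{n-1})$ is fixed, and $C$ depends
only on $n,p,\Lambda,\gamma$ unless we say otherwise. Note that $\gamma<1$, so that
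$(a+b)^\gamma\le a^\gamma+b^\gamma$ for $a,b\ge0$. The set $\Om$ is
$(1/4,R_0)$-Reifenberg flat, and $tB$ is the ball concentric with $B$ whose radius is $t$
times that of $B$.

We first record what we need about the homogeneous equation.

\begin{proposition}[\cite{Ph14,AP}]\label{hom}
Let $B$ be a ball of radius at most $R_0$, and let $h\in W^{1,p}_0(\Om)$ solve
$\dv(A(x,\nabla h))=0$ weakly in $\Om\cap B$. Put
$H=(\fint_B|\nabla h|^\gamma dx)^{1/\gamma}$.

{\rm(i)} We have $(\fint_{\frac12B}|\nabla h|^pdx)^{1/p}\le CH$.

{\rm(ii)} There is an absolute constant $N\ge1$ such that for each $\theta>0$ the
following holds with some $\delta_0=\delta_0(n,p,\Lambda,\gamma,\theta)>0$. If $\Om$ is
$(\delta_0,R_0)$-Reifenberg flat, $[A]_{R_0}\le\delta_0$, and $B$ is centered in $\Om$,
then there is a vector field $V$ on $\frac1NB$ with
\[
|V|\le CH,\qquad \fint_{\frac1NB}|\nabla h-V|\,dx\le\theta H .
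\]
\end{proposition}

Both facts hold for every $p>1$. Part (i) is the classical reverse H\"older inequality;
see \cite[Lemmas 2.1 and 2.5]{Ph14}, or \cite[Theorems 2.1 and 2.4]{AP} together with
\cite[Remark 6.12]{Giu}. Part (ii) is the usual Lipschitz approximation. In view of (i),
it is the case of zero right-hand side of \cite[Corollaries 2.3 and 2.7]{AP}, whose
proofs use the equation only in the ball concerned; see also \cite[Theorem 2.12]{Ph14}.
Writing $\frac1NB=B_r(x)$, one applies the first corollary if $\dist(x,\partial\Om)>4r$,
and otherwise the second at a nearest boundary point. The BMO condition in \cite{AP} is
stated with an $L^\tau$ average. This makes no difference, since the integrand in
$[A]_{R_0}$ is at most $2\Lambda$.

The next lemma does not involve any equation.

\begin{lemma}\label{trunc}
Let $B$ be a ball of radius $\rho$, let $v\in W^{1,p}(B)$, and let $\kappa\ge0$. If
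\[
\frac1{|B|}\int_{B\cap\{|v-c|<k\}}|\nabla v|^p\,dx\le\kappa^p+\kappa^{p-1}\frac k\rho
\qquad\text{for all }c\in\RR,\ k>0,
\]
then $\fint_B|\nabla v|^\gamma dx\le C\kappa^\gamma$.
\end{lemma}

\begin{proof}
The case $\kappa=0$ is clear, so by scaling we may take $\rho=\kappa=1$. Let $c$ be a
median of $v$ in $B$, and let $k\ge1$. Then $T_k(v-c)$ has median zero and
$\int_B|\nabla T_k(v-c)|^pdx\le Ck$. With $p^*=\frac{np}{n-p}$, the Sobolev--Poincar\'e
inequality gives
\[
|B\cap\{|v-c|\ge k\}|\le k^{-p^*}\int_B|T_k(v-c)|^{p^*}dx\le Ck^{-\frac{n(p-1)}{n-p}} .
\]
Applying Chebyshev's inequality on the set $\{|v-c|<k\}$, we obtain
\[
|B\cap\{|\nabla v|>t\}|\le Ck^{-\frac{n(p-1)}{n-p}}+Ckt^{-p}.
\]
For $t\ge1$ take $k=t^{\frac{n-p}{n-1}}$. Both terms then equal
$Ct^{-\frac{n(p-1)}{n-1}}$, and the lemma follows because $\gamma<\frac{n(p-1)}{n-1}$.
\end{proof}

We can now prove the comparison estimate, for interior and boundary balls at once.

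\begin{lemma}\label{comp}
Let $\mu\in\mathfrak M_0(\Om)$, and let $u\in W^{1,p}_0(\Om)$ solve \eqref{eq} in the
sense of \eqref{weak}. Let $B=B_{4R}(x_0)$, where $x_0\in\Om$ and $4R\le R_0$, and let
$h\in u+W^{1,p}_0(\Om\cap B)$ solve $\dv(A(x,\nabla h))=0$ in $\Om\cap B$. Put
\[
\mathcal U=\Big(\fint_B|\nabla u|^\gamma dx\Big)^{\frac1\gamma},\qquad
\mathcal M=\Big(\frac{|\mu|(B)}{R^{n-1}}\Big)^{\frac1{p-1}} .
\]
Then
\[
\Big(\fint_{B_R(x_0)}|\nabla u-\nabla h|^\gamma dx\Big)^{\frac1\gamma}
\le C\mathcal M+C\mathcal M^{p-1}\mathcal U^{2-p}.
\]
\end{lemma}

\begin{proof}
Let $v=u-h$ and $\mathcal E=\langle A(x,\nabla u)-A(x,\nabla h),\nabla v\rangle\ge0$. For
any $c\in\RR$ and $k>0$, the function $T_k(v-c)-T_k(-c)$ belongs to
$W^{1,p}_0(\Om\cap B)$ and is bounded by $2k$. Testing both equations with it gives
\begin{equation}\label{energy}
\int_{\{|v-c|<k\}}\mathcal E\,dx\le2k\,|\mu|(B).
\end{equation}
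Let $0<\epsilon\le1$. At a point where $|\nabla v|>\epsilon|\nabla h|$ we have
$|\nabla u|+|\nabla h|\le3|\nabla v|/\epsilon$. Hence \eqref{mono} yields
\begin{equation}\label{split}
|\nabla v|^p\le\epsilon^p|\nabla h|^p+C\epsilon^{p-2}\mathcal E\qquad\text{a.e.}
\end{equation}

Call a ball $B'$ \emph{admissible} if $4B'\subset B$. Let $B'$ be admissible, with radius
$\rho\le R$. By \eqref{energy} and \eqref{split}, Lemma \ref{trunc} applies to $v$ on
$B'$ with
\[
\kappa=\epsilon\Big(\fint_{B'}|\nabla h|^pdx\Big)^{\frac1p}
+C\epsilon^{-a}\Big(\frac{|\mu|(B)}{\rho^{n-1}}\Big)^{\frac1{p-1}},
\qquad a=\frac{2-p}{p-1}.
\]
We estimate the first term by Proposition \ref{hom}(i) on $2B'$. For the second, note
that $\rho^{\,n-\gamma(n-1)/(p-1)}$ increases with $\rho$. Since
$|\nabla h|^\gamma\le|\nabla u|^\gamma+|\nabla v|^\gamma$, we obtain
\begin{equation}\label{small}
\int_{B'}|\nabla v|^\gamma dx\le C\epsilon^\gamma\int_{2B'}|\nabla v|^\gamma dx
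+CR^n\big(\epsilon\,\mathcal U+\epsilon^{-a}\mathcal M\big)^\gamma .
\end{equation}

Let $S$ be the supremum of $\int_{B'}|\nabla v|^\gamma dx$ over all admissible balls. It
is finite because $v\in W^{1,p}_0(\Om)$. If $B'$ is admissible, then $2B'$ is covered by
at most $C(n)$ balls of radius $\rho/2$ centered in $2B'$. Their fourfold dilates lie in
$4B'$, so they are admissible too. Thus \eqref{small} gives
\[
S\le C\epsilon^\gamma S+CR^n\big(\epsilon\,\mathcal U+\epsilon^{-a}\mathcal M\big)^\gamma .
\]
For $\epsilon\le\epsilon_0(n,p,\Lambda,\gamma)$ the first term is absorbed. As $B_R(x_0)$
is admissible,
\[
\Big(\fint_{B_R(x_0)}|\nabla v|^\gamma dx\Big)^{\frac1\gamma}
\le C\big(\epsilon\,\mathcal U+\epsilon^{-a}\mathcal M\big),\qquad0<\epsilon\le\epsilon_0 .
\]
Now take $\epsilon=\min\{\epsilon_0,(\mathcal M/\mathcal U)^{p-1}\}$. (If
$\mathcal U=0$ take $\epsilon=\epsilon_0$, and if $\mathcal M=0$ let $\epsilon\to0$.)
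\end{proof}

The following consequence no longer mentions $h$, and so passes at once to renormalized
solutions.

\begin{proposition}\label{loc}
There is $C_0=C_0(n,p,\Lambda,\gamma)$ such that for each $\eta>0$ the following holds
with some $\delta=\delta(n,p,\Lambda,\gamma,\eta)\in(0,1/4]$. Let $\Om$ be
$(\delta,R_0)$-Reifenberg flat, let $[A]_{R_0}\le\delta$, and let $u$ be a renormalized
solution of \eqref{eq}. If $x\in\Om$, $0<4Nr\le R_0$, $\lambda>0$ and
\[
\fint_{B_{4Nr}(x)}|\nabla u|^\gamma dy\le\lambda^\gamma,\qquad
\M_1(\mu)(x)^{\frac1{p-1}}\le\delta\lambda,
\]
then
\[
\fint_{B_r(x)}(|\nabla u|-C_0\lambda)_+^\gamma\,dy\le\eta\lambda^\gamma .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{comp} to $u_k$ and $\mu_k$, with $x_0=x$ and $R=Nr$. By \eqref{lim},
$\mathcal U\le\lambda$, and $\mathcal M\le C\delta\lambda$ when $k$ is large. For such $k$,
\[
\fint_{B_{Nr}(x)}|\nabla u_k-\nabla h|^\gamma dy\le C\delta^{\gamma(p-1)}\lambda^\gamma,
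\qquad\text{and so}\qquad
\fint_{B_{Nr}(x)}|\nabla h|^\gamma dy\le C\lambda^\gamma .
\]
Let $\theta>0$ and $\delta\le\delta_0$. Proposition \ref{hom}(ii) on $B_{Nr}(x)$ provides
a field $V$ with $|V|\le C_0\lambda$ on $B_r(x)$, where $C_0$ does not depend on
$\theta$, $\delta$ or $k$, and
\[
\fint_{B_r(x)}(|\nabla u_k|-C_0\lambda)_+^\gamma\,dy
\le\fint_{B_r(x)}|\nabla u_k-V|^\gamma dy
\le C\big(\delta^{\gamma(p-1)}+\theta^\gamma\big)\lambda^\gamma .
\]
Choose $\theta$, and then $\delta$, so that the last expression is at most
$\eta\lambda^\gamma$. Monotone convergence as $k\to\infty$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We begin with the classical global bound. Testing \eqref{weak} with
$T_\ell(u_k-c)-T_\ell(-c)$ gives
$\int_{\{|u_k-c|<\ell\}}|\nabla u_k|^pdy\le2\Lambda\ell\,|\mu_k|(\Om)$. For $x\in\Om$ we
have $\Om\subset B_d(x)$. Lemma \ref{trunc} on this ball and \eqref{lim} therefore show
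that
\begin{equation}\label{glob}
\int_\Om|\nabla u|^\gamma dy\le Cd^n\,\M_1(\mu)(x)^{\frac\gamma{p-1}}
\qquad\text{for all }x\in\Om .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\eta>0$, to be chosen at the end, and let $\delta_1$ be the number $\delta$ of
Proposition \ref{loc}. Put
\[
C_1=2^{n/\gamma}C_0,\qquad\Lambda_0=(4^n+C_1^\gamma)^{1/\gamma},\qquad r_0=\frac{R_0}{40N}.
\]
Choose $\delta_2\le\delta_1$ so that $Cd^n\delta_2^\gamma\le|B_{r_0}|$, with $C$ as in
\eqref{glob}. Let $E\subset\Om$ be the set on the left-hand side of the asserted
inequality. It is contained in the open set
\[
F=\{x\in\RR^n:\M(|\nabla u|^\gamma)(x)>\lambda^\gamma\}.
\]

For $x\in E$ let $r_x=\min\{\dist(x,\RR^n\setminus F),r_0\}$. Then
\begin{equation}\label{stop}
\fint_{B_\rho(x)}|\nabla u|^\gamma dy\le2^n\lambda^\gamma\qquad\text{for all }\rho\ge r_x .
\end{equation}
If $r_x=r_0$, this follows from \eqref{glob} and the choice of $\delta_2$. Otherwise
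there is $z\notin F$ with $|z-x|=r_x$, and $B_\rho(x)\subset B_{2\rho}(z)$.

By Vitali's covering lemma there are countably many disjoint balls
$B_i=B_{r_i}(x_i)\subset F$, with $x_i\in E$ and $r_i=r_{x_i}$, such that
$E\subset\bigcup_i5B_i$. Set
\[
\phi_i=(|\nabla u|-C_1\lambda)_+^\gamma\,\chi_{10B_i}.
\]
By \eqref{stop}, Proposition \ref{loc} applies at $x_i$ with $r=10r_i$ and with
$2^{n/\gamma}\lambda$ in place of $\lambda$. It gives
$\int\phi_i\,dy\le C\eta\lambda^\gamma|B_i|$.

Let $y\in5B_i$. If $\rho\ge5r_i$, then $B_\rho(y)\subset B_{2\rho}(x_i)$ and \eqref{stop}
applies. If $\rho<5r_i$, then $B_\rho(y)\subset10B_i$, where
$|\nabla u|^\gamma\le(C_1\lambda)^\gamma+\phi_i$. Consequently
\[
\M(|\nabla u|^\gamma)(y)\le\max\big\{4^n\lambda^\gamma,\ (C_1\lambda)^\gamma+\M(\phi_i)(y)\big\}.
\]
By the choice of $\Lambda_0$, we have $\M(\phi_i)>\lambda^\gamma$ on $E\cap5B_i$. The weak
type $(1,1)$ inequality now gives $|E\cap5B_i|\le C\eta|B_i|$.

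Finally we use the two properties of $\Ainf$ weights recalled in the introduction, and
the bound $|B_i\cap\Om|\ge c|5B_i|$ from \eqref{dens}. With constants that now also
depend on $[w]_{\Ainf}$,
\[
w(E)\le C\eta^\nu\sum_iw(5B_i)\le C\eta^\nu\sum_iw(B_i\cap\Om)\le C\eta^\nu w(F\cap\Om).
\]
It remains to choose $\eta$ so that $C\eta^\nu\le\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Theorem \ref{thm1} with $\gamma=p-1$ and $\varepsilon=\frac12\Lambda_0^{-q}$, and
take $\delta=\delta_1$. The function $\Phi=\M(|\nabla u|^\gamma)^{1/\gamma}$ satisfies
\[
w(\{\Phi>\Lambda_0\lambda\}\cap\Om)\le\varepsilon\,w(\{\Phi>\lambda\}\cap\Om)
+w(\{\M_1(\mu)^{\frac1{p-1}}>\delta_2\lambda\}\cap\Om).
\]
Multiply by $q\lambda^{q-1}$ and integrate over $0<\lambda<L$. Since $\Lambda_0>1$, this
yields
\[
\Lambda_0^{-q}\int_\Om\min\{\Phi,L\}^qw\,dx\le\varepsilon\int_\Om\min\{\Phi,L\}^qw\,dx
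+\delta_2^{-q}\int_\Om\M_1(\mu)^{\frac q{p-1}}w\,dx .
\]
The first integral on the right is finite because $w(\Om)<\infty$, so it can be absorbed.
Let $L\to\infty$ and use $|\nabla u|\le\Phi$ a.e.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

We need two known results. The first concerns the Bessel kernel $G$ of order one. Recall
from \cite[Section 1.2]{AH} that
\begin{equation}\label{bessel}
G(z)\approx|z|^{1-n}\cdot(1+|z|)^{\frac n2-1}e^{-|z|},
\end{equation}
and that $\Cp_{1,s}$ is equivalent to the capacity defined by $G$.

\begin{lemma}[Maz'ya and Verbitsky \cite{MV}]\label{mv}
Let $1<s<\infty$ and $t=\frac s{s-1}$, and let $\sigma$ be a finite nonnegative measure
in $\RR^n$. Let $a_1,a_2,a_3\in[0,\infty]$ be the least constants such that
\[
\sigma(K)\le a_1\Cp_{1,s}(K),\qquad\int_K(G*\sigma)^t\,dx\le a_2^t\Cp_{1,s}(K)
\]
for all compact $K\subset\RR^n$, and $G*[(G*\sigma)^t]\le a_3^{t-1}\,G*\sigma$ a.e. Then
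$a_1,a_2,a_3$ are comparable, with constants depending only on $n$ and $s$.
\end{lemma}

The second is a case of the stability theorem for renormalized solutions. Fix a standard
sequence of mollifiers $\psi_j$ supported in $B_{1/j}(0)$. From now on $\mu_j$ denotes
the restriction of $\psi_j*\mu$ to $\Om$.

\begin{lemma}\label{stab}
Let $g_j\to g$ weakly in $L^1(\Om)$, and let $u_j$ be a renormalized solution of
\eqref{eq} with datum $g_j+\mu_j$. Then, along a subsequence, $u_j\to u$ and
$\nabla u_j\to\nabla u$ a.e., where $u$ is a renormalized solution with datum $g+\mu$.
\end{lemma}

\begin{proof}
By \cite{BGO} we can write $\mu_0=f_0-\dv F_0$ in a large ball containing $\overline\Om$,
with $f_0\in L^1$ and $F_0\in L^{p'}$, $p'=\frac p{p-1}$. Then, in $\Om$,
\[
g_j+\mu_j=(g_j+\psi_j*f_0)-\dv(\psi_j*F_0)+\psi_j*\mu_s^+-\psi_j*\mu_s^- .
\]
The first term converges weakly in $L^1(\Om)$. The fields $\psi_j*F_0$ converge strongly
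in $L^{p'}(\Om)$, and their divergences $\psi_j*(f_0-\mu_0)$ are bounded in $L^1(\Om)$.
The last two terms are nonnegative and converge narrowly to $\mu_s^\pm$. Under these
hypotheses, \cite[Theorem 3.4]{DMOP} states that a subsequence of $u_j$ converges a.e.\
to a renormalized solution $u$ with the limiting datum, and that $T_k(u_j)\to T_k(u)$ in
$W^{1,p}_0(\Om)$ for each $k$. Hence $\nabla u_j\to\nabla u$ in measure, and a.e.\ along
a further subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We shall use the weights
\begin{equation}\label{weights}
w(y)=|x-y|^{1-n}\quad(x\in\RR^n),\qquad w=\M(\chi_E)^{1/2}\quad(E\subset\Om,\ |E|>0).
\end{equation}
They belong to $\mathbf A_1$, with constants depending only on $n$ (see \cite{CR}). Hence
one $\delta=\delta(n,p,\Lambda,q)$ in Theorem \ref{thm2} serves for all of them. In this
proof $C$ depends only on $n,p,\Lambda,q,d,R_0$.

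Put $t=\frac q{p-1}=\frac s{s-1}$ and $f=G*|\mu|$. By inner regularity, \eqref{cap} holds
for all compact subsets of $\RR^n$. Lemma \ref{mv} then gives
\begin{equation}\label{f}
\int_Kf^t\,dx\le Cc_0^t\Cp_{1,s}(K),\qquad G*(f^t)\le Cc_0^{t-1}f\quad\text{a.e.}
\end{equation}
In particular $f^t\in L^1(\Om)$.

\medskip\noindent{\bf 1. An invariant set.} Let
\[
\mathcal K=\{g\in L^1(\Om):g\ge0,\ G*g\le f\text{ a.e.\ in }\RR^n\}.
\]
This set is convex, contains $0$, and is closed under a.e.\ convergence by Fatou's lemma.
For a bounded $g\in\mathcal K$, let $u_{j,g}\in W^{1,p}_0(\Om)$ solve \eqref{eq} with
datum $g+\mu_j$.

The last two factors in \eqref{bessel} change by a bounded ratio when $z$ moves a bounded
distance. Since $|z|^{1-n}\in\mathbf A_1$, it follows that $\psi_j*G\le CG$. Thus, for
a.e.\ $x\in\Om$,
\[
\M_1(g+\mu_j)(x)\le\int_\Om\frac{g(y)+|\mu_j(y)|}{|x-y|^{n-1}}\,dy
\le C\,G*(g+|\mu_j|)(x)\le Cf(x).
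\]
By Theorem \ref{thm2}, each weight in \eqref{weights} satisfies
\begin{equation}\label{key}
\int_\Om|\nabla u_{j,g}|^qw\,dy\le C\int_\Om f^tw\,dy .
\end{equation}
By \eqref{bessel} again, for each $x\in\RR^n$ the function $G(x-\cdot)$ is comparable on
$\Om$ to a constant multiple of $|x-\cdot|^{1-n}$, with ratios depending only on $n$ and
$d$. So \eqref{key} and \eqref{f} give
\[
G*(|\nabla u_{j,g}|^q)\le C\,G*(f^t)\le Cc_0^{t-1}f\quad\text{a.e.\ in }\RR^n .
\]
We fix $c_0$ so that $Cc_0^{t-1}\le1$. Then $|\nabla u_{j,g}|^q\in\mathcal K$.

\medskip\noindent{\bf 2. Approximate solutions.} The set
$\mathcal K_j=\{g\in\mathcal K:g\le j\}$ is closed, convex and bounded in $L^{p'}(\Om)$.
By Step 1, the map
\[
\mathcal S(g)=T_j(|\nabla u_{j,g}|^q)
\]
sends it into itself. Suppose that $g_i\to g$ weakly in $L^{p'}(\Om)$, with
$g_i\in\mathcal K_j$. Then $g_i\to g$ in $W^{-1,p'}(\Om)$ by Rellich's theorem, so
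$\nabla u_{j,g_i}\to\nabla u_{j,g}$ in $L^p(\Om)$ by \eqref{mono} and H\"older's
inequality. By bounded convergence, $\mathcal S(g_i)\to\mathcal S(g)$ strongly in
$L^{p'}(\Om)$. Hence $\mathcal S$ is continuous and compact, and Schauder's theorem gives
a fixed point $g_j$. The function $u_j=u_{j,g_j}$ solves
\[
-\dv(A(x,\nabla u_j))=g_j+\mu_j,\qquad g_j=T_j(|\nabla u_j|^q)\in\mathcal K .
\]

\medskip\noindent{\bf 3. Passage to the limit.} The second weight in \eqref{weights}
equals $1$ a.e.\ on $E$, so \eqref{key} gives
\[
\sup_j\int_E|\nabla u_j|^q\,dy\le C\int_\Om f^t\,\M(\chi_E)^{1/2}\,dy .
\]
The right-hand side tends to $0$ as $|E|\to0$, because $\M(\chi_E)$ is at most $1$ and
tends to $0$ in measure. Thus the functions $|\nabla u_j|^q$ are equi-integrable, and a
subsequence of $g_j$ converges weakly in $L^1(\Om)$ to some $g$. Let $u$ be the limit
given by Lemma \ref{stab}. By Vitali's convergence theorem, $\nabla u_j\to\nabla u$ in
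$L^q(\Om)$ and $g=|\nabla u|^q$. So $u$ is a renormalized solution of \eqref{ric}.

Since $g_j\to g$ a.e., we have $g\in\mathcal K$. Hence the first inequality in \eqref{f}
holds with $G*g$ in place of $f$. Lemma \ref{mv}, applied to $g\,dx$, gives
\[
\int_K|\nabla u|^q\,dx\le Cc_0\Cp_{1,s}(K).
\]

Finally, let $q\ge1$. As $\nabla u_j\to\nabla u$ in $L^q(\Om)$, it suffices to check that
$u_j\in W^{1,q}_0(\Om)$. This is clear if $q\le p$. If $q>p$, the zero extension of $u_j$
belongs to $W^{1,q}(\RR^n)$. By \eqref{dens} it vanishes at each of its Lebesgue points
outside $\Om$, hence $(1,q)$-quasi everywhere outside $\Om$. Therefore
$u_j\in W^{1,q}_0(\Om)$; see \cite[Theorems 6.2.1 and 9.1.3]{AH}.
\end{proof}

\end{document}
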